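# Maximal backflow in the interference of spin-orbit coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum backflow is an interference effect in which probability moves against the velocities of all the superposed waves. For a free particle it involves at most the Bracken-Melloy fraction $c_{\rm BM}\approx0.038$ of the probability. Here we study its maximum in a noninteracting condensate with spin-orbit and Zeeman couplings. If both bare spin components move forward, we prove that no Zeeman field can raise the backflow above $c_{\rm BM}$. For atoms with positive group velocity in the dressed bands this limit fails. In a static field tuned to a stationary inflection point of the lower band, the maximal backflow tends at long times to the norm of an Airy integral operator, $0.175$. In a suitable time-periodic field it can be arbitrarily close to one.

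## I. Introduction

Two overlapping Bose-Einstein condensates produce interference fringes in their density [1] and in their current. The current can become negative even if all atoms have positive momenta. This quantum backflow [2,3] could be detected in a condensate by density measurements [4]. The effect is small. The fraction of free particles that can cross a point in the wrong direction during a time interval is bounded by the Bracken-Melloy constant, numerically $c_{\rm BM}\approx0.03845$ [3,5] and rigorously below $0.073$ [6].

Several ways around this limit are known. The backflow is larger for correlated states [7] and in tight-binding chains [8], and it reaches $0.117$ on a ring [9]. If negative momenta are admitted and their classical contribution is subtracted, the numerical maximum on the line is $0.128$ [10]. A related violation of classical transport bounds on a ring reaches $1/2$ [11]. The transfer is unbounded when it is summed over many time intervals [5], or for circulation in two dimensions [12], since the same probability is then counted repeatedly.

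Synthetic spin-orbit coupling [13] offers a different kind of control. Mardonov *et al.* [14] showed that the interference of two spin-orbit coupled condensates is governed by the overlap of their spinors. For Gaussian packets at weak coupling they found that backflow survives over most of the range of Zeeman fields they examined. Backflow due to the Pauli spin current has also been studied [15]. These works treat particular states and leave the maximal effect open.

Here we optimize over states in the model of Ref. [14], for one time interval and motion on a line. We show that the spin-orbit and Zeeman couplings can increase the backflow: a static field gives $0.175$, and a periodic field gives any value below one, which is the absolute limit. We also find the exact momentum threshold above which no enhancement is possible.

## II. Backflow of condensates with spin-orbit and Zeeman coupling

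We use units with $\hbar=M=1$ and take the Hamiltonian

$$
H=\frac{p^2}{2}+\alpha p\,\sigma_z+\frac{\Delta}{2}\sigma_x+\frac{\delta}{2}\sigma_z ,\qquad \alpha>0 . \tag{1}
$$

Here $\alpha$ is the spin-orbit coupling constant, $\Delta$ is the Zeeman splitting, and $\delta$ is the Raman detuning. The model of Ref. [14] has $\delta=0$. Substituting $p\to p-\delta/2\alpha$ shows that a constant detuning is equivalent to that model observed from a point moving with velocity $\delta/2\alpha$.

Let $P(t)$ be the probability of finding an atom at $x<0$, and let $J(x,t)$ be the current density. The backflow during a time $T$ is

$$
b=P(T)-P(0)=-\int_0^T J(0,t)\,dt=\langle\Theta\rangle+\langle U^\dagger\bar\Theta U\rangle-1 , \tag{2}
$$

where $U$ is the evolution operator, $\Theta$ projects on $x>0$, and $\bar\Theta=1-\Theta$. For a spinless free particle with $p\ge0$, the supremum of $b$ is $c_{\rm BM}$ for every $T$.

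We call a state *right-moving* if the group velocity is positive almost everywhere on the occupied part of each band. This is also the criterion used for the Dirac equation [16]. A classical ensemble with such velocities has $b\le0$.

We begin by relating Eq. (2) to the interference of two packets. Take a normalized packet $\Psi_1$ that lies in $x>0$ at $t=0$, and a normalized packet $\Psi_2$ that will lie in $x<0$ at $t=T$. Choose their phases so that $S=\langle\Psi_2|\Psi_1\rangle\ge0$, and form

$$
\Psi=\frac{\Psi_1+\Psi_2}{\sqrt{2+2S}} . \tag{3}
$$

Since $|\langle\Psi_j|\Psi\rangle|^2=(1+S)/2$, both expectation values in (2) are at least $(1+S)/2$. Hence $b\ge S$. The supremum of $S$ is the norm of $\Gamma=\bar\Theta U\Theta$.

No other state does better. For any normalized $\Psi$, put $\Psi_a=\Theta\Psi$ and $\Psi_b=U^\dagger\bar\Theta U\Psi$. Then $\|\Psi_a\|^2+\|\Psi_b\|^2=1+b$, and

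$$
(1+b)^2=\langle\Psi|\Psi_a+\Psi_b\rangle^2\le\|\Psi_a+\Psi_b\|^2\le(1+b)(1+\|\Gamma\|).
$$

The supremum over all states is therefore

$$
\sup_\Psi b=\|\Gamma\| . \tag{4}
$$

This is the two-projection argument of Landau and Pollak [17]. When $U$ is a function of momentum, $\Gamma$ acts on the half-line, after a reflection, with the kernel $K(y+y')$, where

$$
K(y)=\int e^{-ipy}\,U(p)\,\frac{dp}{2\pi},\qquad \|\Gamma\|^2\le\|\Gamma\|_{\rm HS}^2=\int_0^\infty y\,|K(y)|^2dy . \tag{5}
$$

Here HS denotes the Hilbert-Schmidt norm, and $|K|^2={\rm tr}\,K^\dagger K$ for a spin matrix.

Below we consider three realizations: momenta above the spin-orbit momentum, a static field, and a periodic field.

**1.** First, let all momenta satisfy $p\ge\alpha$, so that both bare velocities $p\pm\alpha$ are nonnegative. Apart from Gaussian tails, the examples of Ref. [14] belong to this regime. We show that for arbitrary $\Delta(t)$ and $\delta(t)$, and for any spin state,

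$$
b\le c_{\rm BM}. \tag{6}
$$

With $q=p-\alpha\ge0$, the Hamiltonian becomes

$$
H=\frac{q^2}{2}+\alpha q(1+\sigma_z)+Z(t), \tag{7}
$$

where $Z(t)$ is a Hermitian spin matrix independent of $q$. The first term commutes with the others. Thus $U=WU_0$, where $U_0=e^{-iTq^2/2}$ and $W$ is generated by the last two terms.

The evolution $W$ has the current $2\alpha|\psi^\uparrow|^2$, which is nonnegative for every state. It follows that $W^\dagger\bar\Theta W\le\bar\Theta$, and so

$$
U^\dagger\bar\Theta U\le U_0^\dagger\bar\Theta U_0 .
$$

The backflow is thus at most that of two free components with $q\ge0$, which proves (6). For $\Delta=\delta=0$ the spin-down component is exactly such a free particle, so the constant cannot be lowered. Any enhancement requires momenta below $\alpha$.

**2.** Now let the field be static, with $\Delta>0$. The two bands have energies and group velocities

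$$
E_\pm=\frac{p^2}{2}\pm\frac{\Omega}{2},\qquad v_\pm=p\pm\alpha\cos\theta, \tag{8}
$$

where $\Omega\sin\theta=\Delta$, $\Omega\cos\theta=2\alpha p+\delta$, and $0<\theta<\pi$. We denote their spin projectors by $\Lambda_\pm(p)$. From $d\theta/dp=-2\alpha\sin^2\theta/\Delta$ we obtain

$$
v_\pm'=1\pm\frac{2\alpha^2}{\Delta}\sin^3\theta,\qquad v_-''=\frac{12\alpha^3}{\Delta^2}\sin^4\theta\cos\theta . \tag{9}
$$

We choose an angle $0<\theta_*<\pi/2$ and set

$$
\Delta=2\alpha^2\sin^3\theta_*,\qquad \delta=-2\alpha^2\cos^3\theta_* . \tag{10}
$$

Then $\theta=\theta_*$ at $p_*=\alpha\cos\theta_*$, where both $v_-$ and $v_-'$ vanish. Near this point

$$
v_-=\gamma(p-p_*)^2+O(|p-p_*|^3),\qquad \gamma=\frac{3\cos\theta_*}{2\alpha\sin^2\theta_*}>0 . \tag{11}
$$

The atoms on *both* sides of $p_*$ move to the right, in contrast to an ordinary band minimum.

By Eq. (9), $v_-$ increases, then decreases to zero at $p_*$, and then increases again. It has exactly one other zero, $p_-<p_*$, which is simple. The velocity $v_+$ increases everywhere and has one simple zero, $p_+$. The three zeros are distinct, since $v_+=v_-=0$ would require $\delta=0$. Right-moving states are arbitrary superpositions of the two bands with $p>p_\pm$, respectively.

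Let $B(T)$ be the supremum of $b$ over all these states. We show that

$$
\boxed{\ \lim_{T\to\infty}B(T)=c_{\rm Ai},\qquad 0.1745<c_{\rm Ai}<0.1751\ } \tag{12}
$$

for every $\theta_*$. Here $c_{\rm Ai}$ is the norm of the operator with kernel ${\rm Ai}(y+y')$ on the half-line. The square of this operator is the Airy kernel operator of random-matrix theory [18].

To obtain the lower bound, introduce the length $\ell=(\gamma T)^{1/3}$ and the variable $q=\ell(p-p_*)$. Shifts and positive dilations of the momentum commute with $\Theta$. Take

$$
\Psi(p)=\sqrt\ell\,g(q)\,\chi_-(p), \tag{13}
$$

where $\chi_-$ is the lower-band spinor and $g$ is a fixed normalized function of compact support. This state is right-moving for large $T$.

At fixed $q$ we have $\chi_-(p)\to\chi_-(p_*)$ and $T[E_-(p)-E_-(p_*)]\to q^3/3$. By dominated convergence, $b$ tends to the backflow of $g$ under $U=e^{-iq^3/3}$. For this evolution Eq. (5) gives $K={\rm Ai}$. Since compactly supported functions are dense, Eq. (4) yields $\liminf B(T)\ge c_{\rm Ai}$.

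For the upper bound, we change the dispersion on the unoccupied momenta. Put $\tilde E_\pm=E_\pm$ for $p>p_\pm$, and $\tilde E_\pm=2E_\pm(p_\pm)-E_\pm$ for $p<p_\pm$. Then $\tilde E_\pm'=|v_\pm|$. The unitary operator

$$
\tilde U=\sum_\pm e^{-iT\tilde E_\pm}\Lambda_\pm
$$

coincides with $U$ on right-moving states, so that $B(T)\le\|\bar\Theta\tilde U\Theta\|$. In the relevant band, we isolate each zero $p_j$, $j\in\{*,-,+\}$, by a smooth cutoff $\zeta_j(p)$ equal to one near $p_j$. This gives

$$
\bar\Theta\tilde U\Theta=\Gamma_*+\Gamma_-+\Gamma_++\Gamma_0, \tag{14}
$$

where $\Gamma_0$ is the remainder.

Near $p_j$ we use $q=\ell_j(p-p_j)$, with $\ell_*=\ell$ and $\ell_\pm=[Tv_\pm'(p_\pm)/2]^{1/2}$. Up to a constant phase, the rescaled kernel of $\Gamma_j$ is

$$
K_j(y)=\int a(q)\,e^{-i[qy+\varphi(q)]}\frac{dq}{2\pi},\qquad a(q)=(\zeta_j\Lambda)(p_j+q/\ell_j). \tag{15}
$$

Here $\varphi(0)=0$. The derivative is $\varphi'=q^2h(q/\ell_j)$ at $p_*$ and $\varphi'=2|q|h(q/\ell_j)$ at $p_\pm$, where in each case $h$ is smooth and positive and $h(0)=1$.

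Put $w=y+\varphi'$. On the support of $a$ the following bounds hold, with constants independent of $y>0$ and of large $T$:

- At $p_*$, we have $w\ge c(y+q^2)$, $|w'|\le C|q|$ and $|w''|\le C$.
- At $p_\pm$, we have $w\ge c(y+|q|)$, $|w'|\le C$ and $\int|w''|dq\le C$, counting the jump of $w'$ at $q=0$.
- In both cases, $|a|$, $\int|a'|dq$ and $\int|a''|dq$ are bounded.

One integration by parts bounds the contribution of $|q|>A\ge1$ to (15) by $C/A$. Hence $K_j$ is uniformly bounded and converges pointwise as $T\to\infty$. Two integrations by parts give

$$
|K_j(y)|\le C\int\left(\frac{|a''|}{w^2}+\frac{|a'w'|+|aw''|}{w^3}+\frac{|a|\,w'^2}{w^4}\right)dq , \tag{16}
$$

which is $O(y^{-2})$ for $y\ge1$. By Eq. (5) and dominated convergence, each rescaled $\Gamma_j$ converges in Hilbert-Schmidt norm, up to its phase. The limits are the operators for $e^{-iq^3/3}$ at $p_*$ and for $e^{-iq|q|}$ at $p_\pm$, multiplied by spin projectors.

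Equation (16) also applies to each band in $\Gamma_0$, without rescaling. There $w=y+T|v_\pm|\ge c(y+T+T|p|)$, both $w'$ and $w''$ are $O(T)$, and $a'$ and $a''$ are integrable. Thus $|K_0(y)|\le C(y+T)^{-2}$, and $\|\Gamma_0\|=O(1/T)$.

The three remaining terms decouple. Let $R_j$ be the unitary change of variable from $p$ to $\ell_j(p-p_j)$. For $i\ne j$, $R_iR_j^\dagger$ tends weakly to zero, because compactly supported functions of the two variables eventually have disjoint supports in $p$. Since the limiting operators are compact, $\|\Gamma_i^\dagger\Gamma_j\|$ and $\|\Gamma_i\Gamma_j^\dagger\|$ tend to zero. For the sum $\Gamma$ in (14) and any fixed integer $m\ge1$, we then have

$$
(\Gamma^\dagger\Gamma)^m=\sum_{j=*,\pm}(\Gamma_j^\dagger\Gamma_j)^m+o(1).
$$

Taking $T\to\infty$ and then $m\to\infty$, we find

$$
\limsup_{T\to\infty}B(T)\le\max\{c_{\rm Ai},c_2\}, \tag{17}
$$

where $c_2$ is the norm of $\Gamma$ for $U=e^{-iq|q|}$.

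It remains to compare the two constants. For $e^{-iq|q|}$, rotation of the contour gives $K(y)=\pi^{-1}\int_0^\infty e^{-ry}\sin r^2\,dr$. We insert this in Eq. (5) with a factor $e^{-\epsilon r^2}$, which is then removed by Fatou's lemma. Integrating over $y$, and then over $r$ at fixed $\lambda=r'/r$, we obtain

$$
c_2^2\le\frac1{2\pi^2}\int_0^1\ln\frac{1+\lambda^2}{1-\lambda^2}\,\frac{d\lambda}{(1+\lambda)^2}=\frac{\pi-2}{8\pi^2}, \tag{18}
$$

so that $c_2<0.121$. For the Airy kernel, Eq. (5) gives

$$
c_{\rm Ai}^2\le\int_0^\infty y\,{\rm Ai}^2(y)\,dy=-\frac{{\rm Ai}(0){\rm Ai}'(0)}{3}=\frac1{6\sqrt3\,\pi}, \tag{19}
$$

so that $c_{\rm Ai}<0.1751$.

For a bound from below, take the trial function $f(y)=(1-y/5)e^{-y}$, whose squared norm is $0.41$. With $I_n=\int_0^\infty y^ne^{-y}{\rm Ai}(y)\,dy$,

$$
c_{\rm Ai}\ge\frac{I_1-I_2/5+I_3/150}{0.41}. \tag{20}
$$

Here $I_n=\sum_k(-1)^k\mu_{n+k}/k!$. The moments $\mu_k=\int_0^\infty y^k{\rm Ai}\,dy$ obey

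$$
\mu_0=\tfrac13,\quad\mu_1=-{\rm Ai}'(0),\quad\mu_2={\rm Ai}(0),\quad\mu_{k+3}=(k+1)(k+2)\mu_k .
$$

Summing the series gives $I_1=0.086207$, $I_2=0.076403$ and $I_3=0.096406$. The right side of (20) exceeds $0.1745$. In particular $c_2<c_{\rm Ai}$, which completes the proof of (12).

Nearly optimal states have the two-packet form (3), with the spinor $\chi_-$ and the carrier momentum $p_*$. One packet has the envelope $f(x/\ell)$ on $x>0$ at $t=0$. The other acquires the mirror image of this envelope at $t=T$.

To set the experimental scales, take $^{87}{\rm Rb}$ with recoil wave number $5.5\ \mu{\rm m}^{-1}$ and recoil energy $E_R=\alpha^2/2$, about $1.8$ kHz, as in Ref. [13]. For $\theta_*=\pi/3$, Eq. (10) gives $\Delta\approx2.6E_R$ and $\delta=-0.5E_R$. A time of 28 ms then corresponds to $\ell\approx1.5\ \mu$m. An error in $\delta$ acts as a drift velocity, and should be small compared with $2\alpha\ell/T$, about 100 Hz. These are order-of-magnitude estimates, since we have not bounded the finite-time corrections to (12).

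**3.** Finally, we set $\delta=0$ and let $\Delta(t)$ be periodic with period $\tau$. The bands are now defined by the eigenvalues $e^{-i\tau E(p)}$ of the evolution over one period, and the group velocity is $E'(p)$. We show that *for any $0<p_0<\alpha$ and any $\varepsilon>0$ there are a periodic $\Delta(t)$, a state in a single band, and a time $T$ for which*

$$
\boxed{\ E'(p)>0\ \text{ for all occupied }p,\qquad P(0)<\varepsilon,\qquad P(T)>1-\varepsilon\ } \tag{21}
$$

*with all occupied momenta arbitrarily close to $p_0$.*

We first find a suitable dispersion. Consider a phase that jumps by $\pi$ at $q=0$, so that $U=-{\rm sgn}\,q$. Equation (5) gives $K(y)=i/\pi y$, the kernel of the classical Carleman operator. For the trial function $y^{-1/2}$ on $1<y<e^L$, the overlap in (3) is

$$
S=\frac1{\pi L}\int_0^L\!\!\int_0^L\frac{du\,du'}{2\cosh[(u-u')/2]}\ \longrightarrow\ 1\qquad(L\to\infty). \tag{22}
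$$

Thus $\sup b=1$ for this evolution. Compactly supported functions are dense, and the jump is invariant under dilations. We can therefore choose a normalized $g(q)$, supported in $[-1,1]$, with $b>1-\varepsilon$.

We replace the jump by the polynomial

$$
Q(q)=\pi\,\frac{\int_{-1}^q(1-r^2/4)^k\,dr}{\int_{-1}^1(1-r^2/4)^k\,dr}, \tag{23}
$$

of degree $N=2k+1$. It has $Q'>0$ on $[-1,1]$, and it tends to the jump for $q\ne0$ as $k\to\infty$. By dominated convergence, we can fix $k$ such that $g$ still has $b>1-\varepsilon$ under $e^{-iQ(q)}$.

Next we produce this dispersion with the Zeeman field. Let one period contain an even number $n$ of instantaneous pulses, separated by the time $s=\pi/(4\alpha p_0)$, so that $\tau=ns$. The evolution over one period is $e^{-i\tau p^2/2}V(p)$, where

$$
V=\prod_{j=1}^ne^{-i\xi_j\sigma_x}e^{-iu\sigma_z},\qquad u=\alpha sp , \tag{24}
$$

and the angles $\xi_j$ are set by the pulse areas. The momentum $p_0$ corresponds to $u=\pi/4$.

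We use the following result of quantum signal processing [19]. *For even $n$ and any real even polynomial $D$ of degree at most $n$ with $|D|\le1$ on $[-1,1]$, there are angles $\xi_j$ such that*

$$
\tfrac12\,{\rm tr}\,V=D(\cos u),\qquad 0\le u\le\pi . \tag{25}
$$

This is the content of Theorems 3 and 5 of Ref. [20], after a fixed rotation of the spin axes and the merging of the two end rotations under the trace.

The eigenphase of $V$ must first cancel the kinetic phase. Define

$$
\omega_0(u)=\frac\pi2+\frac\tau2(p^2-p_0^2),\qquad \frac{d\omega_0}{du}=\frac{np}{\alpha}. \tag{26}
$$

Since $p_0<\alpha$, this derivative lies between $0$ and $\beta n$, with $\beta<1$, on a small interval around $\pi/4$ inside $(0,\pi/2)$. This is the only place where the condition $p_0<\alpha$ is needed.

Put $z=u-\pi/4$. Choose a smooth function $0\le\rho\le1$, independent of $n$ and supported in that interval, with $\rho<1$ for $z\neq0$ and $\rho=1-z^{2N+2}$ near $z=0$. Let $G=\rho\cos\omega_0$. On the support of $\rho$ we have $|\cos\omega_0|\le n|z|$. Treating $|z|\le1/2n$ and $|z|>1/2n$ separately, we find for large $n$

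$$
\max|G|\le1-c\,n^{-2N-2}. \tag{27}
$$

Expand $G$ on $[0,\pi/2]$ in the functions $\cos\nu u$ with even $\nu$. For $\nu>n$, the phases $\nu u\pm\omega_0$ have first derivatives of at least $(1-\beta)\nu$ and second derivatives $O(\nu)$. Repeated integration by parts shows that these coefficients are $O(\nu^{-m})$ for every $m$, uniformly in $n$.

The partial sum $G_n$ over $\nu\le n$ is an even polynomial in $\cos u$ of degree at most $n$. The difference $G-G_n$ and its first $N+1$ derivatives decrease faster than any power of $n$.

We now introduce a small momentum width $\eta$ and the target eigenphase

$$
\omega=\omega_0-\eta^{N+1}Q\!\left(\frac{p-p_0}{\eta}\right). \tag{28}
$$

The last term is a polynomial in $p-p_0$ whose coefficients are all $O(\eta)$.

Since $\cos2u$ has a nonzero derivative at $\pi/4$, a polynomial in $\cos 2u$ of degree at most $N+1$ can have any prescribed Taylor coefficients there through order $N+1$. We add such a polynomial to $G_n$, so that the sum $D_\eta(\cos u)$ agrees with $\cos\omega$ through that order. The added coefficients are fixed linear combinations of the Taylor mismatches.

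At $\eta=0$ these mismatches decrease faster than any power of $n$. We can therefore fix $n\ge2N+2$ so large that $|D_0-G|$ is below half the margin in (27). For all sufficiently small $\eta$ we then have $|D_\eta|<1$, and Eq. (25) supplies the pulses. From now on $n$ and $\tau$ are fixed.

The eigenvalues of $V$ are $e^{\pm i\omega_\eta}$, with $\omega_\eta=\arccos D_\eta(\cos u)$. Near $p_0$ the phase $\omega_\eta$ is close to $\pi/2$. It is smooth uniformly in $\eta$ and agrees with (28) through order $N+1$.

Take the band with the eigenvalue $e^{i\omega_\eta}$, for which $\tau E=\tau p^2/2-\omega_\eta$. For $p=p_0+\eta q$ and $|q|\le1$, Taylor's theorem gives

$$
\tau E={\rm const}+\eta^{N+1}\left[Q(q)+O(\eta)\right],\qquad \tau\frac{dE}{dp}=\eta^N\left[Q'(q)+O(\eta)\right]. \tag{29}
$$

The group velocity is thus strictly positive on the whole interval when $\eta$ is small.

The two eigenvalues are well separated and $\|dV/dp\|\le\alpha\tau$. Hence the band spinor can be chosen with $\chi(p)=\chi(p_0)+O(\eta)$. We prepare the state

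$$
\Psi(p)=\eta^{-1/2}g(q)\chi(p) \tag{30}
$$

and wait for $\lfloor\eta^{-N-1}\rfloor$ periods. By (29), the accumulated phase is $Q(q)+O(\eta)$, up to a constant. As $\eta\to0$, the backflow tends to that of $g$ under $e^{-iQ}$. Therefore $b>1-\varepsilon$ for small $\eta$, which proves (21).

Once $\eta$ is fixed, the instantaneous pulses can be replaced by sufficiently short smooth ones. This changes $V$ and $dV/dp$ arbitrarily little on the occupied momenta, and so preserves the strict inequalities in (21).

The result is not caused by back-and-forth motion within a period. During any time shorter than $\tau$, the evolution on the occupied momenta differs from a uniform spin rotation by $O(\eta)$. Thus $P(t)$ changes by only $O(\eta)$ within a period. The packet scale $1/\eta$ is also much larger than the distance $\alpha\tau$ that a bare spin component can cover in that time.

The atoms therefore behave as scalar particles with a strictly increasing dispersion $E(p)$. The parts of the condensate on the two sides of $p_0$ are almost at rest, but they acquire a relative phase $\pi$. Their interference moves from $x>0$ to $x<0$ and carries almost all the probability with it.

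Together, Eqs. (6) and (21) give a sharp threshold. Optimize over Zeeman fields, times, and right-moving states with $p\ge p_c$. The result is $c_{\rm BM}$ for $p_c=\alpha$, and it is $1$ for every $p_c<\alpha$.

All these statements concern noninteracting atoms. We expect them to apply to a condensate when the interaction energy per atom is much less than $1/T$. This is restrictive in the third realization, where the construction needs long times and precisely chosen pulse areas. That construction establishes the ultimate limit, and we have not optimized it for an experiment.

## III. Conclusions

We have shown that the backflow of a spin-orbit coupled condensate is bounded by the Bracken-Melloy constant, for any Zeeman field, as long as both bare spin components move forward. In the dressed bands this bound does not hold. A static field that creates a stationary inflection point gives the exact long-time maximum $c_{\rm Ai}\approx0.175$. This is about 4.5 times the free-particle value, and it exceeds the values found on a ring [9] and for arbitrary momentum distributions on a line [10]. A periodic field can make the backflow arbitrarily close to complete, although every occupied momentum has positive group velocity.

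Two questions remain open: the maximum over all static fields and finite times, and the shortest pulse sequence that produces a given backflow.
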